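# Limit theorems for volatility estimation from sliding block minima under one-sided noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Best ask quotes in a limit order book can be modelled as a semimartingale plus nonnegative noise. The optimal rate for estimating integrated volatility in the standard version of this model is known to be $n^{-1/3}$, but a limit distribution at that rate has not been available. A stable central limit theorem is proved for weighted U-statistics of block minima. The noise may be serially dependent, its distribution is not used by the estimator, and sliding blocks are strictly more efficient than disjoint blocks. Leverage causes an asymptotic bias, which is estimated along with the variance to give confidence intervals of optimal order. For constant volatility and gamma noise, including exponential noise, the model is shown to be locally asymptotically normal.

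## 1. Introduction

A basic task in the analysis of high-frequency prices is to estimate the integrated volatility $\mathrm{IV}=\int_0^1\sigma_t^2\,dt$ of a semimartingale $X$ from observations
$$Y_i=X_{i/n}+\varepsilon_i,\qquad i=1,\dots,n. \tag{1.1}$$
For Gaussian noise, the best possible rate is $n^{-1/4}$ [10]. Ask quotes, however, lie above the efficient price. This led Bibinger, Jirak and Reiß [7] to consider i.i.d. noise with $\varepsilon_i\ge0$ and $\mathbb P(\varepsilon_i\le x)\sim\eta x$ as $x\downarrow0$. They showed that the optimal rate improves to $n^{-1/3}$ and is attained using minima over disjoint blocks.

Their estimator inverts a moment function that depends on the noise and has no closed form, and their result is a bound on the order of its error. Later work has treated central limit theorems for spot volatility [4], jump tests [6] and the estimation of noise parameters [5]. To the best of our knowledge, two questions have remained open. Is there an estimator of IV with a usable limit distribution at the optimal rate? And is the model locally asymptotically normal, so that an efficiency bound exists? We answer both affirmatively.

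Our starting point is the work of Bücher and Staud [8] on U-statistics of block maxima. There, a kernel evaluated at two non-overlapping blocks is centred by coupling the blocks to independent copies, so that the overlap of sliding blocks enters only the variance. We apply this principle to the variance kernel $(x-y)^2$ and the block minima of (1.1). These minima are not stationary, but for non-overlapping blocks the mean of the kernel is affine in the lag, and only the intercept depends on the noise. Suitable weights remove the intercept, and no moment function has to be inverted.

The main result is Theorem 3.2, a stable central limit theorem for serially dependent noise with an arbitrary tail index at zero. The limit contains a bias due to leverage. Theorem 3.4 removes this bias and studentizes the estimator without knowledge of the noise distribution. Theorem 5.1 establishes local asymptotic normality.

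Several other ideas are borrowed. Combining lags to cancel noise goes back to [18, 17, 2], where it is applied to the prices themselves. Leverage terms in limit theorems for non-even functionals appear in [11]. Our bias estimator combines a leverage estimator in the spirit of [16, 1] with the addition of simulated noise [9]. Enclosing a model between two product experiments is the strategy of [10].

Section 2 introduces the model and the estimators. The limit theorems are stated in Section 3 and illustrated in Section 4, and Section 5 treats efficiency. Proofs are given in Section 6 and auxiliary results in Section 7.

## 2. U-statistics of block minima

**Condition 2.1 (Efficient price).** On a filtered probability space satisfying the usual conditions,
$$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s,\qquad \sigma_t=\sigma_0+\int_0^t\tilde b_s\,ds+\int_0^t\lambda_s\,dW_s+N_t .$$
Here $W$ is a Brownian motion, $b$ and $\lambda$ are adapted and càdlàg, $\tilde b$ is progressive and $\sigma>0$. The process $N$ is a locally square-integrable martingale with $\langle N,W\rangle=0$ and absolutely continuous $\langle N\rangle$. The processes $b,\tilde b,\lambda,\sigma,1/\sigma$ and $d\langle N\rangle/dt$ are locally bounded.

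The volatility may thus jump, and $\lambda$ describes leverage. Write $\mathcal F=\mathcal F_1$.

**Condition 2.2 (Min-domain of attraction).** The sequence $(\varepsilon_i)_{i\in\mathbb Z}$ is stationary, nonnegative and independent of $\mathcal F$. There are $\alpha>0$ and a sequence $(a_r)$, regularly varying with index $-1/\alpha$, such that
$$\lim_{r\to\infty}\mathbb P\Big(\min_{1\le i\le r}\varepsilon_i>a_rz\Big)=e^{-z^\alpha}\quad(z>0),\qquad \limsup_{r\to\infty}\mathbb E\Big(\min_{1\le i\le r}\varepsilon_i/a_r\Big)^{16}<\infty .$$

No rate of convergence is required in this condition. For a block size $r$, put
$$m=n/r,\qquad h=1/m,\qquad M_i=\min(Y_{i+1},\dots,Y_{i+r}).$$

Suppose for a moment that $X=\sigma W$ and that the noise is i.i.d. For $s\in\mathbb N$, the difference $M_{i+sr}-M_i$ is a sum of three independent terms: one from each block, and the increment of $X$ between the blocks. Hence $\mathbb E(M_{i+sr}-M_i)^2-sh\sigma^2$ does not depend on $s$. We therefore fix weights $w_1,\dots,w_K$ with
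$$\sum_{s=1}^Kw_s=0,\qquad\sum_{s=1}^Ksw_s=1,\qquad w_K\ne0, \tag{2.1}$$
for instance $(-1,1)$ or $(0,-1,1)$. Let
$$S_i=\frac1h\sum_{s=1}^Kw_s(M_{i+sr}-M_i)^2,\qquad Q_k^{\mathrm{db}}=S_{kr},\qquad Q_k^{\mathrm{sb}}=\frac1r\sum_{j=0}^{r-1}S_{kr+j}.$$
With $\bar m=\lfloor m\rfloor-K-1$, the disjoint and sliding blocks estimators are the incomplete weighted U-statistics
$$U_n^{\mathrm{mb}}=h\sum_{k=0}^{\bar m-1}Q_k^{\mathrm{mb}},\qquad \mathrm{mb}\in\{\mathrm{db},\mathrm{sb}\}.$$

## 3. Limit theorems for U-statistics of block minima

Let $\beta(\cdot)$ denote the beta-mixing coefficients of the noise.

**Condition 3.1 (Block size and serial dependence).** The block size $r=r_n$ satisfies:

(a) $r\to\infty$, $r=o(n)$ and $a_r\sqrt m\to\kappa\in[0,\infty)$.

(b) $m^2\beta(r)\to0$. Moreover, $w_1=0$ unless the noise is i.i.d.

To describe the limit, let $\Pi$ be a Poisson process on $\mathbb R\times(0,\infty)$ with intensity $dt\,\alpha z^{\alpha-1}dz$, and let $W(\cdot)$ be an independent two-sided Brownian motion. For $v>0$ and $\xi\in\mathbb R$, define
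$$\mathcal M_\xi(v)=\inf\{vW(t)+\kappa z:(t,z)\in\Pi,\ \xi<t\le\xi+1\},\qquad \mathcal Q_\xi(v)=\sum_{s=1}^Kw_s\{\mathcal M_{\xi+s}(v)-\mathcal M_\xi(v)\}^2 .$$
Put $\mu(v)=\mathbb E\mathcal M_0(v)$ and $\Gamma_v(\xi)=\operatorname{Cov}(\mathcal Q_0(v),\mathcal Q_\xi(v))$. The latter vanishes for $|\xi|\ge K+1$. Finally, let
$$V_{\mathrm{db}}(v)=\sum_{l\in\mathbb Z}\Gamma_v(l),\qquad V_{\mathrm{sb}}(v)=\int_{\mathbb R}\Gamma_v(\xi)\,d\xi,\qquad \mathcal B=2\int_0^1\mu'(\sigma_t)\sigma_t\lambda_t\,dt .$$
By Lemma 7.2, $\mu$ is continuously differentiable with $\mu'<0$.

**Theorem 3.2.** *Under Conditions 2.1, 2.2 and 3.1, for $\mathrm{mb}\in\{\mathrm{db},\mathrm{sb}\}$,*
$$\sqrt m\,(U_n^{\mathrm{mb}}-\mathrm{IV})\ \longrightarrow\ \mathcal B+\Big(\int_0^1V_{\mathrm{mb}}(\sigma_t)\,dt\Big)^{1/2}Z$$
*$\mathcal F$-stably in law, where $Z$ is standard normal and independent of $\mathcal F$. Moreover, $0<V_{\mathrm{sb}}(v)<V_{\mathrm{db}}(v)$ for every $v>0$.*

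**Remark 3.3 (The bias).** On average, a block minimum near time $t$ is displaced from $X_t$ by $\sqrt h\,\mu(\sigma_t)$. The term $\sqrt h\,\mathcal B$ may be read as the cross term in the quadratic variation of $X+\sqrt h\,\mu(\sigma)$. It vanishes if $\lambda=0$ and is strictly positive if $\lambda<0$.

We next estimate the variance and the bias, writing $Q_k=Q_k^{\mathrm{mb}}$ and $d=K+2$. Let
$$\hat\gamma_l=h\sum_{k=0}^{\bar m-1-d}Q_kQ_{k+l},\qquad \hat V_n=\hat\gamma_0-\hat\gamma_d+2\sum_{l=1}^{d-1}(\hat\gamma_l-\hat\gamma_d).$$

The derivative $\mu'$ is estimated by raising the volatility artificially. Simulate an independent Brownian motion $W^*$, put $\delta=1/\log m$, and let $M_i^*$ be the block minima of $Y_i+\delta W^*_{i/n}$. With $k_n=\lfloor m^{2/3}\rfloor$ and $C_j=\{jk_n,\dots,(j+1)k_n-1\}$, set
$$\hat c_j=\frac1{k_n}\sum_{k\in C_j}Q_k,\qquad \hat\nu_j=\frac1{k_n}\sum_{k\in C_j}\frac{M^*_{kr}-M_{kr}}{\delta^2\sqrt h},\qquad \hat x_j=M_{(j+1)k_nr}-M_{jk_nr},$$
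$$\hat{\mathcal B}_n=2\sum_{j=1}^{\lfloor\bar m/k_n\rfloor-2}\hat\nu_j\,(\hat c_{j+1}-\hat c_{j-1})\,\hat x_j .$$

**Theorem 3.4.** *Under the conditions of Theorem 3.2, $\hat V_n\to\int_0^1V_{\mathrm{mb}}(\sigma_t)dt$ and $\hat{\mathcal B}_n\to\mathcal B$ in probability. Consequently,*
$$|\hat V_n|^{-1/2}\big\{\sqrt m\,(U_n^{\mathrm{mb}}-\mathrm{IV})-\hat{\mathcal B}_n\big\}\rightsquigarrow\mathcal N(0,1).$$

## 4. Examples

### 4.1. Independent noise

Let the noise be i.i.d. with distribution function $F(x)\sim\eta x^\alpha$ as $x\downarrow0$, and with a finite moment of some positive order. Then Condition 2.2 holds with $a_r=(\eta r)^{-1/\alpha}$. For the moment bound, note that $\{1-F(x)\}^r\le e^{-\eta rx^\alpha/2}$ on some interval $[0,x_0]$, while $\int_{x_0}^\infty x^{15}\{1-F(x)\}^rdx$ decays exponentially in $r$.

Every choice $r\sim cn^{\alpha/(2+\alpha)}$ with $c>0$ satisfies Condition 3.1. Theorem 3.4 then gives asymptotically exact confidence intervals whose length is of order $n^{-1/(2+\alpha)}$. For $\alpha=1$ this is the optimal order $n^{-1/3}$ from [7], and neither $\eta$ nor any other feature of $F$ is needed.

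### 4.2. Serially dependent noise

Let $\varepsilon_i=1/A_i$, where $A_i=\max\{\phi A_{i-1},(1-\phi)E_i\}$ is the stationary ARMAX process with unit Fréchet innovations and $\phi\in(0,1)$. This process is geometrically beta-mixing [8, Section 4.1], and $\min_{1\le i\le r}\varepsilon_i$ is exponential with rate $1+(1-\phi)(r-1)$. Both theorems therefore apply with $r\sim cn^{1/3}$ and weights $(0,-1,1)$. The extremal index $1-\phi$ need not be estimated.

## 5. Local asymptotic normality

Let $P_{n,\sigma}$ be the law of (1.1) when $X=\sigma W$ for a constant $\sigma>0$ and the noise is i.i.d. with density
$$f(y)=y^{\alpha-1}e^{-y}\mathbf 1(y>0)/\Gamma(\alpha),\qquad 0<\alpha<2 .$$
Any other known noise scale can be absorbed into $\sigma$. Put $m_n(\sigma)=(n\sigma^\alpha)^{2/(2+\alpha)}$ and $\sigma_{n,u}=\sigma\exp\{u/\sqrt{m_n(\sigma)}\}$.

**Theorem 5.1.** *There is a constant $\mathcal I_\alpha\in(0,\infty)$, depending only on $\alpha$, with the following property. For every $\sigma>0$ there are statistics $\Delta_n$ such that, under $P_{n,\sigma}$ and whenever $u_n\to u$,*
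$$\log\frac{dP_{n,\sigma_{n,u_n}}}{dP_{n,\sigma}}=u\Delta_n-\tfrac12u^2\mathcal I_\alpha+o_{\mathbb P}(1),\qquad\Delta_n\rightsquigarrow\mathcal N(0,\mathcal I_\alpha).$$

**Corollary 5.2.** *Every sequence of estimators $T_n$ satisfies*
$$\lim_{c\to\infty}\liminf_{n\to\infty}\sup_{|u|\le c}m_n(\sigma)\,\mathbb E_{\sigma_{n,u}}(T_n-\sigma_{n,u}^2)^2\ge4\sigma^4/\mathcal I_\alpha .$$
*There is a regular estimator with $\sqrt{m_n(\sigma)}\,(T_n-\sigma^2)\rightsquigarrow\mathcal N(0,4\sigma^4/\mathcal I_\alpha)$ for every $\sigma$.*

In particular, the rate in Section 4.1 is optimal for all $\alpha<2$. The constant $\mathcal I_\alpha$ is obtained as a subadditive limit and is not evaluated in closed form. We do not claim that $U_n^{\mathrm{sb}}$ itself attains it.

## 6. Proofs

Throughout, $C$ denotes constants not depending on $n$, $\|\cdot\|$ is the supremum norm of a path, and $\|\cdot\|_p$ is the $L^p$-norm.

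### 6.1. Proofs for Section 3

By stopping the coefficients, we may assume that the locally bounded processes in Condition 2.1 are bounded. Doob's inequality and boundedness of $\sigma$ then give
$$\mathbb E\sup_{s\le t\le s+y}|\sigma_t-\sigma_s|^p\le C_py,\qquad p\ge2,\ y\le1. \tag{6.1}$$
The letter $v$ ranges over a compact subinterval of $(0,\infty)$ containing the values of $\sigma$.

For $t\in[0,d]$ and $1\le j\le dr$, let
$$x_k(t)=\frac{X_{(k+t)h}-X_{kh}}{\sqrt h},\qquad W_k(t)=\frac{W_{(k+t)h}-W_{kh}}{\sqrt h},\qquad e_k(j/r)=\frac{\varepsilon_{kr+j}}{\sqrt h}.$$
For a path $x$ and a noise vector $e$, put
$$\mathsf m_\xi(x,e)=\min\{x(t)+e(t):t\in r^{-1}\mathbb Z\cap(\xi,\xi+1]\},\qquad q_\xi=\sum_sw_s(\mathsf m_{\xi+s}-\mathsf m_\xi)^2 .$$
Let $q=q_0$ for disjoint blocks and $q=\int_0^1q_\xi\,d\xi$ for sliding blocks. Then $Q_k=q(x_k,e_k)$.

Every window of length $r$ within the first $dr$ positions contains one of boundedly many fixed blocks of length $\lfloor r/2\rfloor$. By Conditions 2.2 and 3.1(a), the variable
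$$R_k=1+\|W_k\|+\max_{0\le\xi\le d-1}\mathsf m_\xi(0,e_k)$$
is therefore bounded in $L^{16}$ for large $n$. It is independent of $\mathcal F_{kh}$. All moments of $\|x_k\|$ are bounded, and
$$|q(x,e_k)-q(x',e_k)|\le C(R_k+\|x\|+\|x'\|)\|x-x'\| . \tag{6.2}$$

Let $\tau_\xi$ be the almost surely unique minimizer in $\mathsf m_\xi=\mathsf m_\xi(vW_k,e_k)$. For a path $u$, define $\dot q_{k,v}[u]$ as
$$2\sum_sw_s(\mathsf m_{\xi+s}-\mathsf m_\xi)\{u(\tau_{\xi+s})-u(\tau_\xi)\},$$
taken at $\xi=0$ for disjoint blocks and integrated over $\xi\in[0,1]$ for sliding blocks. This is linear in $u$ and bounded by $CR_k\|u\|$.

**Proof of Theorem 3.2.** *Step 1: linearization.* We have $x_k=\sigma_{kh}W_k+\sqrt h\,u_k$, where
$$u_k(t)=\int_0^tb_{(k+s)h}\,ds+\int_0^t\frac{\sigma_{(k+s)h}-\sigma_{kh}}{\sqrt h}\,dW_k(s).$$
By (6.1), the supremum of the second integrand is bounded in $L^2$, and hence so is $\|u_k\|$. Truncating that integrand and applying Kolmogorov's criterion shows that the $u_k$ are tight in $C[0,d]$, uniformly in $k$ and $n$.

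Apply Lemma 7.1 conditionally on $\mathcal F_{kh}$ and the noise. The variable
$$h^{-1/2}\{\mathsf m_\xi(x_k,e_k)-\mathsf m_\xi(\sigma_{kh}W_k,e_k)\}-u_k(\tau_\xi)$$
is bounded in absolute value by $\omega(u_k,D(3\sqrt h\|u_k\|))\le2\|u_k\|$. By tightness and the bound on $\mathbb ED$, it tends to zero in probability, uniformly in $k$ and $\xi$. Being bounded in $L^2$, it also does so in $L^{3/2}$. Expanding the squares gives, uniformly in $k$,
$$\big\|Q_k-q(\sigma_{kh}W_k,e_k)-\sqrt h\,\dot q_{k,\sigma_{kh}}[u_k]\big\|_1=o(\sqrt h).$$

The variables $\int_{kh}^{(k+1)h}(\sigma_t^2-\sigma_{kh}^2)dt$ have $\mathcal F_{kh}$-conditional mean $O(h^2)$ and second moment $O(h^3)$. Hence $h\sum_{k<\bar m}\sigma_{kh}^2-\mathrm{IV}=O_{\mathbb P}(h)$. Put $\bar q_k(v)=q(vW_k,e_k)-\mathbb Eq(vW_k,e_k)$. Using Lemma 7.4(a), we obtain
$$\sqrt m\,(U_n^{\mathrm{mb}}-\mathrm{IV})=\sqrt h\sum_{k<\bar m}\bar q_k(\sigma_{kh})+h\sum_{k<\bar m}\dot q_{k,\sigma_{kh}}[u_k]+o_{\mathbb P}(1). \tag{6.3}$$

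*Step 2: the bias.* Let $\iota(t)=t$, $H_k(t)=\int_0^tW_k\,dW_k$ and $N_k(t)=h^{-1/2}(N_{(k+t)h}-N_{kh})$. Then
$$u_k=b_{kh}\iota+\lambda_{kh}H_k+\int_0^\cdot N_k\,dW_k+\rho_k,\qquad \mathbb E\|\rho_k\|^2\le C(h+\mathbb Eo_k^2),$$
where $o_k$ is the oscillation of $(b,\lambda)$ on $[kh,(k+d)h]$. Since $b$ and $\lambda$ are bounded and càdlàg, $h\sum_k\mathbb Eo_k^2\to0$. Thus the $\rho_k$ contribute $o_{\mathbb P}(1)$ to (6.3).

Given $\mathcal F_{kh}$ and the noise, $\dot q_{k,\sigma_{kh}}[\int_0^\cdot N_kdW_k]$ is a finite sum of terms $\Phi\int_0^tN_k\,dW_k$, with $\Phi$ a square-integrable functional of $W_k$. Write $\Phi$ as a constant plus $\int\varphi\,dW_k$. The conditional mean of such a term is that of $\int_0^t\varphi(s)N_k(s)ds$. It vanishes, because $\varphi(s)$ is again a constant plus an integral against $W_k$, and $\langle N,W\rangle=0$.

Lemma 7.3 with $(p,p')=(3/2,16/9)$ and Lemma 7.4(c),(d) now show that the second term in (6.3) equals
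$$2h\sum_{k<\bar m}\lambda_{kh}\sigma_{kh}\mu_n'(\sigma_{kh})+o_{\mathbb P}(1),$$
where $\mu_n(v)=\mathbb E\,\mathsf m_0(vW_0,e_0)$. By Lemma 7.2, this converges to $\mathcal B$.

*Step 3: the Gaussian part.* Let $\sigma'$ be an adapted process that takes finitely many values and is constant on each interval $I_j=[j/J,(j+1)/J)$. We have $|\bar q_k(v)-\bar q_k(v')|\le CR_k^2|v-v'|$ and $\beta(r)^{1/4}=o(\sqrt h)$. Hence Lemma 7.3 with $(p,p')=(2,4)$ yields
$$\limsup_n\Big\|\sqrt h\sum_k\{\bar q_k(\sigma_{kh})-\bar q_k(\sigma'_{kh})\}\Big\|_2^2\le C\,\mathbb E\int_0^1(\sigma_t-\sigma_t')^2dt .$$
The right side can be made arbitrarily small, and $V_{\mathrm{mb}}$ is locally Lipschitz by the analogue of (6.2) for $\mathcal Q_\xi$. It therefore suffices to treat $\sigma'$.

Consider the finitely many sums $Z_n(j,v)=\sqrt h\sum_{kh\in I_j}\bar q_k(v)$, together with $\sqrt h\sum_{kh<t}W_k(1)=W_t+o_{\mathbb P}(1)$ for finitely many $t$. Any linear combination has the form $\sqrt h\sum_k\zeta_k$, where $\zeta_k$ is a centred function of $(W_k,e_k)$ that is bounded in $L^4$.

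As in the sliding blocks theorem of [8], alternate big groups of $\lfloor m^{1/4}\rfloor$ indices with small groups of $d+1$ indices. The small groups are negligible by Lemma 7.3. By Berbee's lemma [3], the big groups agree with independent copies outside an event of probability at most $m\beta(r)\to0$. Their fourth moments sum to $O(m^{3/4}h^2m)\to0$, so Lyapunov's theorem applies once the variances converge.

Covariances of the $\zeta_k$ at lags above $d$ are $O(\beta(r)^{1/2})=o(h)$, and those at the remaining lags converge by Lemma 7.2. The joint limit is therefore Gaussian. The limits $Z(j,v)$ are independent for different $j$ and have variance $V_{\mathrm{mb}}(v)/J$. By Lemma 7.4(b), they are uncorrelated with $W$, and hence independent of it.

The vector $Z_n=(Z_n(j,v))$ depends only on $W$ and the noise. Thus $\mathbb E[\chi g(Z_n)]=\mathbb E[\mathbb E(\chi\mid W)g(Z_n)]$ for bounded $g$ and bounded $\mathcal F$-measurable $\chi$. It follows that $Z_n$ converges $\mathcal F$-stably to a limit independent of $\mathcal F$. Consequently,
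$$\sqrt h\sum_k\bar q_k(\sigma'_{kh})=\sum_{j,v}\mathbf 1(\sigma'_{j/J}=v)Z_n(j,v)$$
converges stably to a centred mixed normal variable with conditional variance $\int_0^1V_{\mathrm{mb}}(\sigma_t')dt$. This proves the asserted convergence.

*Step 4: the variance inequalities.* Fix $v$. For jointly stationary, finitely dependent sequences, the form $\langle a,a'\rangle=\sum_l\operatorname{Cov}(a_0,a'_l)$ is positive semidefinite. Put $\mathcal Q^{\mathrm{db}}_l=\mathcal Q_l$ and $\mathcal Q_l^{\mathrm{sb}}=\int_l^{l+1}\mathcal Q_\xi d\xi$. Then $\langle\mathcal Q^{\mathrm{db}},\mathcal Q^{\mathrm{sb}}\rangle=\langle\mathcal Q^{\mathrm{sb}},\mathcal Q^{\mathrm{sb}}\rangle=V_{\mathrm{sb}}$, so that
$$V_{\mathrm{db}}-V_{\mathrm{sb}}=\langle\mathcal Q^{\mathrm{db}}-\mathcal Q^{\mathrm{sb}},\mathcal Q^{\mathrm{db}}-\mathcal Q^{\mathrm{sb}}\rangle\ge0 .$$
Equality would imply $\langle\mathcal Q^{\mathrm{db}},T^x\rangle=\langle\mathcal Q^{\mathrm{sb}},T^x\rangle$ for every $x$, where
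$$T_l^x=\{W(l+x+\tfrac14)-W(l+x)\}\{W(l+x+K+1)-W(l+x+K+\tfrac34)\}.$$
By stationarity, $\langle\mathcal Q^{\mathrm{sb}},T^x\rangle$ does not depend on $x$.

For $x=1/2$, one of the two increments always lies outside $[0,K+1]$, so $\langle\mathcal Q^{\mathrm{db}},T^{1/2}\rangle=0$. For $x=0$, only $l=0$ and the lag $s=K$ contribute, and independence gives
$$\langle\mathcal Q^{\mathrm{db}},T^0\rangle=2w_K\,\mathbb E\big[\{vW(1)-\mathcal M_0\}W(\tfrac14)\big]\,\mathbb E\big[\mathcal M_0\{W(1)-W(\tfrac34)\}\big].$$
Let $\tau$ be the location of the infimum $\mathcal M_0$. Differentiating the Cameron–Martin formula with the help of Lemma 7.1 gives $\mathbb E[\mathcal M_0\int_0^1u'dW]=v\,\mathbb Eu(\tau)$ for Lipschitz $u$ with $u(0)=0$. The last display therefore equals
$$2w_Kv^2\,\mathbb E(\tfrac14-\tau)_+\,\mathbb E(\tau-\tfrac34)_+ .$$
This is nonzero, because adding a steep linear drift is an equivalent change of measure that pushes $\tau$ towards either end of $[0,1]$. Hence $V_{\mathrm{sb}}<V_{\mathrm{db}}$.

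For positivity, let $W^J$ be the linear interpolation of $W$ on $J^{-1}\mathbb Z$, with standardized increments $Z_i$, and put $T_l=\sum_{lJ<i\le(l+1)J}(Z_i^2-1)$. Let $\psi(y)$ be the mean of $\mathcal Q_0^{\mathrm{sb}}$ when $vW$ is replaced by $yW^J+v(W-W^J)$. Lemmas 7.2 and 7.4(a) give $\mathbb E\mathcal Q_0^{\mathrm{sb}}(y)=y^2$. So, for $y$ near $v$,
$$|\psi(y)-y^2|\le C|y-v|\,(\mathbb E\|W-W^J\|^2)^{1/2}.$$
Differentiating the Gaussian density of $(yZ_i)$ shows that $v\psi'(v)=\langle\mathcal Q^{\mathrm{sb}},T\rangle$. By the last display, $\psi'(v)\ge v$ for large $J$. The Cauchy–Schwarz inequality now gives $2JV_{\mathrm{sb}}\ge v^4$. ∎

**Proof of Theorem 3.4.** *The variance.* For $l\le d$, the difference $Q_{k+l}-q(\sigma_{kh}W_{k+l},e_{k+l})$ is bounded in $L^8$. By (6.1) and (6.2), it tends to zero in probability, and hence in $L^2$, uniformly in $k$. Lemmas 7.3 and 7.2 give
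$$\hat\gamma_l\to\int_0^1\mathbb E[\mathcal Q_0^{\mathrm{mb}}(v)\mathcal Q_l^{\mathrm{mb}}(v)]\big|_{v=\sigma_t}\,dt$$
in probability. For $l=d$ the integrand is $\sigma_t^4$. This proves the claim for $\hat V_n$.

*The bias.* Add $W^*$ to the filtration. Put $\ell=k_nh\sim h^{1/3}$, $v_j=\sigma_{(j-1)\ell}$ and $\nu(v)=\mu'(v)/(2v)$. On the cell $[j\ell,(j+1)\ell]$, let $\bar c_j$ and $\bar\sigma_j$ be the averages of $\sigma^2$ and $\sigma$, and let $\bar x_j$ be the increment of $X$. From (6.1), (6.2) and Lemmas 7.3 and 7.4(a), uniformly in $j$,
$$\|\hat c_j-\bar c_j\|_{16/9}\le Ck_n^{-1/2}=o(\sqrt\ell),\qquad \|\hat x_j-\bar x_j\|_{16}\le C\sqrt h,$$
$$\|\bar c_{j+1}-\bar c_{j-1}\|_2+\|\bar x_j\|_{16}\le C\sqrt\ell .$$

In $\hat\nu_j$, replacing $x_k$ by $v_jW_k$ costs $O(\delta^{-2}\ell^{1/4})=o(1)$ in $L^4$. Define $W_k^*$ from $W^*$ in the same way as $W_k$. The new summands are bounded by $\|W_k^*\|/\delta$, and their $\mathcal F_{kh}$-conditional mean is
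$$\delta^{-2}\Big\{\mu_n\big(\sqrt{v_j^2+\delta^2}\big)-\mu_n(v_j)\Big\}=\nu(v_j)+o(1)$$
by Lemma 7.2. Their centred average is $O(k_n^{-1/2}/\delta)$ in $L^2$ by Lemma 7.3, and $O(1/\delta)$ in $L^4$. Interpolation gives $\|\hat\nu_j-\nu(v_j)\|_{8/3}\to0$, uniformly in $j$. There are at most $1/\ell$ cells, and $\frac38+\frac9{16}+\frac1{16}=1$. Hölder's inequality thus yields
$$\hat{\mathcal B}_n=2\sum_j\nu(v_j)(\bar c_{j+1}-\bar c_{j-1})\bar x_j+o_{\mathbb P}(1).$$

By (6.1) with $p=3$, we may replace $\bar c_{j+1}-\bar c_{j-1}$ by $2v_j(\bar\sigma_{j+1}-\bar\sigma_{j-1})$, at a cost of $O(\ell^{2/3})=o(\sqrt\ell)$ in $L^{3/2}$. Now $\bar\sigma_{j+1}-\bar\sigma_{j-1}=\int g_j\,d\sigma$ for a trapezoidal function $g_j$ that is supported on cells $j-1,j,j+1$ and equals one on cell $j$. By the Itô isometry,
$$(\bar\sigma_{j+1}-\bar\sigma_{j-1})\bar x_j-\int_{j\ell}^{(j+1)\ell}\sigma_t\lambda_t\,dt$$
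has $\mathcal F_{(j-1)\ell}$-conditional mean $O(\ell^{3/2})$. Its $L^{3/2}$-norm is $O(\ell)$. Applying the von Bahr–Esseen inequality to the residue classes of $j$ modulo 3, we conclude that
$$\hat{\mathcal B}_n=4\sum_j\nu(v_j)v_j\int_{j\ell}^{(j+1)\ell}\sigma_t\lambda_t\,dt+o_{\mathbb P}(1)\to\mathcal B .$$
The final assertion follows from stable convergence and $V_{\mathrm{mb}}>0$. ∎

### 6.2. Proofs for Section 5

**Proof of Theorem 5.1.** Take $r=\lceil(n/\sigma^2)^{\alpha/(2+\alpha)}\rceil$ and $a=\sigma\sqrt{r/n}$. Then $m\sim m_n(\sigma)$ and $ra^\alpha\to1$. After rescaling time, the model with volatility $\sigma e^\theta$ reads
$$Y_i=ae^\theta W(i/r)+\varepsilon_i .$$
For $L\in\mathbb N$, consider the two data sets
$$\mathcal D^+=\big(Y_1,\dots,Y_{Lr},\,e^\theta W(L)\big),\qquad\mathcal D^-=(Y_i-Y_1)_{i\le Lr}.$$
For each of them, the laws for different $\theta$ are equivalent. Let $\Lambda^\pm_\theta$ be the likelihood ratios with respect to $\theta=0$. Unless stated otherwise, expectations are taken at $\theta=0$. We write $d_H^2(p,p')=\int(\sqrt p-\sqrt{p'})^2$.

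*Step 1: uniform differentiability.* Use Lévy's construction of $W$ on $[0,L]$. Level $0$ is the linear interpolation at the integers, with increments $Z_{0k}$. Level $j\ge1$ consists of tents with disjoint interiors and heights $2^{-(j+1)/2}Z_{jk}$. All $Z_{jk}$ are independent and standard normal. Give level $j$ its own scale $e^{\theta_j}$, with $|\theta_j|\le1$.

Fix $j\ge1$ and reveal all other levels. The observations then split into independent groups, one for each tent. A group of $n_{jk}$ observations has density $p=\int p_z\,\pi(dz)$, where $\pi=\mathcal N(0,e^{2\theta_j})$. By Lemma 7.5,
$$d_H^2(p_z,p_{z'})\le Cn_{jk}\big(a2^{-j/2}|z-z'|\big)^\alpha .$$
The score $g$ of $\pi$ is centred, so $\partial_{\theta_j}p=\iint g(z)(p_z-p_{z'})\pi(dz)\pi(dz')$. Factor $p_z-p_{z'}$ as a difference of squares and apply the Cauchy–Schwarz inequality:
$$\int\frac{(\partial_{\theta_j}p)^2}{p}\le4\iint g(z)^2d_H^2(p_z,p_{z'})\,\pi(dz)\pi(dz')\le Cn_{jk}a^\alpha2^{-j\alpha/2}.$$
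We have $\sum_kn_{jk}\le Lr$. Hence changing $\theta_j$ by $\theta$ moves the law of $\mathcal D^\pm$ by at most $C\sqrt L|\theta|2^{-j\alpha/4}$ in Hellinger distance. These bounds may be summed over $j>J$, because Lévy's series converges uniformly.

If only the levels $j\le J$ are scaled by $e^\theta$, the likelihood ratio of their coefficients is $1+\theta T_J+O_{L^4}(\theta^2)$ as $\theta\to0$, where $T_J=\sum_{j\le J}\sum_k(Z_{jk}^2-1)$. The likelihood ratio of the data is its conditional expectation. Since $|\sqrt{1+y}-1-y/2|\le y^2/2$ for $y\ge-1$, we obtain, uniformly in $n$ and for small $\theta$,
$$\Big\|\sqrt{\Lambda_\theta^\pm}-1-\tfrac\theta2\,\mathbb E[T_J\mid\mathcal D^\pm]\Big\|_2\le C\sqrt L\,|\theta|2^{-J\alpha/4}+C_{L,J}\theta^2 . \tag{6.4}$$

Divide by $\theta$ and let $\theta\to0$. This shows that $\mathbb E[T_J\mid\mathcal D^\pm]$ converges in $L^2$ as $J\to\infty$, with error at most $C\sqrt L\,2^{-J\alpha/4}$. Call the limit $S^\pm$, and put $I^\pm_{n,L}=\mathbb E(S^\pm)^2$. For fixed $L$, the variables $(S^\pm)^2$ are uniformly integrable in $n$, and
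$$\sup_n\big\|\sqrt{\Lambda^\pm_\theta}-1-\theta S^\pm/2\big\|_2=o(\theta). \tag{6.5}$$

Let $s_1,\dots,s_L$ be the i.i.d. versions of $S^+$ for $L=1$ that belong to the successive unit intervals. Since $T_J$ is additive over these intervals,
$$S^+=\mathbb E\Big[\sum_{k=1}^Ls_k\,\Big|\,\mathcal D^+\Big],\qquad S^-=\mathbb E[S^+\mid\mathcal D^-]. \tag{6.6}$$
The same argument gives $I^+_{n,L+L'}\le I^+_{n,L}+I^+_{n,L'}$.

*Step 2: the end points carry little information.* We claim that
$$\lim_{L\to\infty}\limsup_{n\to\infty}\,(I^+_{n,L}-I^-_{n,L})/L=0. \tag{6.7}$$
Put $\zeta(t)=W(t)-Y_1/a$. Let $\mathbb W$ be Wiener measure on $[0,L]$ with the starting point distributed according to Lebesgue measure. Given $\mathcal D^-$, the law of $\zeta$ is proportional to
$$\prod_{i\le Lr}f\big(Y_i-Y_1-a\zeta(i/r)\big)\,\mathbb W(d\zeta). \tag{6.8}$$
Observing $\mathcal D^+$ amounts to observing $(\mathcal D^-,\zeta(0),\zeta(L))$, and $s_k$ is a function of $(\mathcal D^-,\zeta(k-1),\zeta(k))$.

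Let $\zeta'$ be a conditionally independent copy of $\zeta$ given $\mathcal D^-$, with associated variables $s_k'$. Let $\mathcal H$ be generated by $\mathcal D^-$ and the four end points. By (6.6),
$$2(I^+_{n,L}-I^-_{n,L})=\Big\|\mathbb E\Big[\sum_k(s_k-s_k')\,\Big|\,\mathcal H\Big]\Big\|_2^2 .$$

Let $L_0=\lfloor\sqrt L\rfloor$, and let $E$ be the event that the paths meet both in $[0,L_0]$ and in $[L-L_0,L]$. Exchanging the paths between their first and last meeting times preserves $\mathbb W\otimes\mathbb W$. Indeed, it fixes their sum, and on their difference it is the composition of three measure-preserving maps: reflection after the first zero, reflection before the last zero, and a global change of sign.

The exchange also preserves the product of the two weights (6.8), the end points and $E$. On $E$, it changes the sign of $\Sigma=\sum_{L_0<k\le L-L_0}(s_k-s_k')$. Hence $\mathbb E[\Sigma\mathbf 1_E\mid\mathcal H]=0$. Approximating $s_k$ by its level-$J$ version, which is centred and bounded in $L^4$, gives
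$$(I^+_{n,L}-I^-_{n,L})^{1/2}\le C\sqrt{L_0}+\|\Sigma\mathbf 1_{E^c}\|_2\le C\sqrt{L_0}+\sqrt L\,\big\{C2^{-J\alpha/4}+C_J\mathbb P(E^c)^{1/4}\big\}.$$
It remains to show that $\limsup_n\mathbb P(E^c)\to0$ as $L\to\infty$.

Condition on $\mathcal D^-$ and on the values of both paths at the integers. By (6.8), the $2L$ pieces over the unit intervals are then independent. Let $\pi_k$ be the conditional probability of a meeting in $[k-1,k]$. Put
$$y_k=a^{-1}\min_{(k-1)r<i\le kr}(Y_i-Y_1).$$
Since $ra^\alpha\to1$, the variables $\zeta(k-\frac12)-y_k$ are tight, uniformly in $n,k,L$. Given $\epsilon>0$, choose $A$ such that their absolute values exceed $A$ with probability at most $\epsilon$.

Let $F=\{\zeta(k-\frac12)<y_k-A\}$, and let $\rho$ be its conditional probability. Define $F'$ and $\rho'$ in the same way from $\zeta'$. If $\zeta(k-1)\ge\zeta'(k-1)$, the paths meet on $F\setminus F'$. Otherwise they meet on $F'\setminus F$. Thus
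$$\pi_k\ge\min\{\rho(1-\rho'),\rho'(1-\rho)\},\qquad\mathbb P(\rho>1/2)\le2\epsilon .$$

To bound $\rho$ from below, let $g$ be the tent of height $3A$ over $[k-1,k]$. Let $\mathbb Q$ be the image of $\mathbb P$ under the map $(W,(\varepsilon_i))\mapsto(W-g,(\varepsilon_i+ag(i/r)))$. This map fixes the observations and the integer values of $\zeta$, and hence fixes $\rho$. By the Cameron–Martin formula and Lemma 7.5, $\mathrm{KL}(\mathbb Q\,\|\,\mathbb P)\le C_A$ for large $n$. Since $\mathbb P(F,\rho<c)\le c$ for $c\in(0,1)$, the entropy inequality gives
$$\mathbb P(\rho<c)-\epsilon\le\mathbb Q(F,\rho<c)\le\frac{C_A+\log2}{\log(1/c)} .$$
For small $c$, it follows that $\mathbb P(\pi_k<c/2)\le8\epsilon$. By Markov's inequality,
$$\mathbb P(E^c)\le2\{16\epsilon+(1-c/2)^{L_0/2}\}.$$
This proves (6.7).

*Step 3: convergence of the information.* Fix $L$. We show that $I^+_{n,L}$ converges to a limit $I_L$ that depends only on $\alpha$ and $L$. By Step 1 and truncation, it suffices to treat $\mathbb E(\mathbb E[T\mid\mathcal D^+])^2$ for a bounded functional $T$ of $W$. This equals $\mathbb ET^2$ minus a Bayes risk with bounded loss, so it is Lipschitz in the joint law with respect to total variation.

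Let $p_{n,x}$ be the density of $(ax(i/r)+\varepsilon_i)_{i\le Lr}$. Lemma 7.5 gives $d_H^2(p_{n,x},p_{n,x'})\le CL\|x-x'\|^\alpha$. At a cost that is arbitrarily small uniformly in $n$, we may thus generate the $Y_i$ from an approximation of $W$ with finitely many values $x_1,\dots,x_k\in C[0,L]$. Given $W(L)$, the quantity of interest then has the form
$$\int\frac{(\sum_lc_lt_lp_{n,x_l})^2}{\sum_lc_lp_{n,x_l}},$$
with probabilities $c_l$ and bounded numbers $t_l$ that do not depend on $n$.

The integrand is continuous and positively homogeneous in the densities. Such integrals converge if the Hellinger transforms $\int\prod_lp_{n,x_l}^{\gamma_l}$ converge for all probability vectors $\gamma$ [12, Chapters 2–3]. By Lemma 7.5, these transforms converge to
$$\exp\Big\{-\int_0^L\Psi_\gamma(x_1(t),\dots,x_k(t))\,dt\Big\}.$$
Hence $I_L$ exists. By subadditivity, so does $\mathcal I_\alpha=\lim_LI_L/L<\infty$.

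*Step 4: conclusion.* Cut time into stretches of length $L$, extending the series beyond $n$ to complete the last one. The sample determines $\lfloor m/L\rfloor$ independent copies of $\mathcal D^-$, and it is determined by $\lfloor m/L\rfloor+1$ independent copies of $\mathcal D^+$. Let $\Lambda_n^-$, $\Lambda_n$ and $\Lambda_n^+$ be the three likelihood ratios at $\theta=u/\sqrt m$. Let $\Delta_n^\pm$ be the sum of the corresponding copies of $S^\pm$, divided by $\sqrt m$.

The standard expansion for product measures [14, proof of Theorem 7.2] uses only (6.5) and uniform integrability. Uniformly for bounded $u$, it gives
$$\log\Lambda_n^\pm=u\Delta_n^\pm-\frac{u^2I^\pm_{n,L}}{2L}+o_{\mathbb P}(1).$$
Moreover, $\Delta_n^+\rightsquigarrow\mathcal N(0,I_L/L)$ by Lindeberg's theorem, and
$$\mathbb E(\Delta_n^+-\Delta_n^-)^2=(I^+_{n,L}-I^-_{n,L})/L+o(1).$$

Let $L=L_n\to\infty$ slowly enough, and put $\Delta_n=\Delta_n^-$. By (6.7), both $\log\Lambda_n^+$ and $\log\Lambda_n^-$ have the expansion asserted in the theorem. Both ratios have mean one and converge in law to a positive variable with mean one, so they are uniformly integrable. Therefore
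$$\|\Lambda_n-\Lambda_n^-\|_1=\big\|\mathbb E[\Lambda_n^+-\Lambda_n^-\mid Y_1,\dots,Y_n]\big\|_1\to0,$$
and $\log\Lambda_n$ has the same expansion.

Finally, if $\mathcal I_\alpha=0$, the total variation distance between $P_{n,\sigma}$ and $P_{n,\sigma_{n,u}}$ would tend to zero for every $u$. But Lemmas 7.3 and 7.4(a) give $\mathbb E_v(U_n^{\mathrm{sb}}-v^2)^2\le C/m$, uniformly for constant volatilities $v$ near $\sigma$. For large $u$, this yields a test separating the two laws, a contradiction. ∎

**Proof of Corollary 5.2.** The bound is the Hájek–Le Cam local asymptotic minimax theorem, applied to Theorem 5.1 and the map $\log\sigma\mapsto\sigma^2$. In a family that is locally asymptotically normal at every parameter, Le Cam's one-step construction turns any estimator converging at the local rate into a regular efficient one [12, Chapter 6]. By Section 4.1, $U_n^{\mathrm{sb}}$ with $r=\lceil n^{\alpha/(2+\alpha)}\rceil$ is such an initial estimator. ∎

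## 7. Auxiliary results

Lemmas 7.2–7.4 use the assumptions and notation of Section 6.1. We write $\omega(u,\cdot)$ for the modulus of continuity of $u$.

### 7.1. Block minima

**Lemma 7.1 (Stability of the minimizer).** *Let $T\subset[0,1]$ be nonempty and countable, and let $z:T\to\mathbb R$ be bounded below. Put $G(u)=\inf_T(vW+z+u)$, and let $D(\epsilon)$ be the diameter of $\{t\in T:vW(t)+z(t)\le G(0)+\epsilon\}$. Then*
$$\mathbb ED(\epsilon)\le C\sqrt\epsilon,\qquad 0<\epsilon\le1,$$
*uniformly in $T$, $z$ and $v$ in compact subsets of $(0,\infty)$. In particular, all minimizing sequences almost surely have the same limit $\tau$. For every continuous $u$,*
$$|G(u)-G(0)-u(\tau)|\le\omega\big(u,D(3\|u\|)\big).$$

*Proof.* Assume $\inf z=0$, so that $|G(0)|\le v\|W\|$. For $t<t'$ in the above set and $y\in(0,1]$,
$$G(y\iota)+G(-y\iota)\le2G(0)+2\epsilon-y(t'-t).$$
By the Cameron–Martin formula,
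$$\mathbb E[2G(0)-G(y\iota)-G(-y\iota)]=2\,\mathbb E\Big[G(0)\big\{1-e^{-y^2/(2v^2)}\cosh(yW(1)/v)\big\}\Big]\le Cy^2 .$$
Thus $\mathbb ED(\epsilon)\le Cy+2\epsilon/y$, and we take $y=\sqrt\epsilon$.

A minimizing sequence shows that $G(u)\le G(0)+u(\tau)$. For the lower bound with $u\ne0$, restrict the infimum defining $G(u)$ to the above set with $\epsilon=3\|u\|$. Its closure contains $\tau$. ∎

**Lemma 7.2 (Overlapping blocks).** *Jointly with the Brownian path, finitely many of the variables $\mathsf m_\xi(vW,e)$ converge in law to the corresponding $\mathcal M_\xi(v)$. Joint moments of order at most four converge, locally uniformly in $v$. The function $\mu$ is continuously differentiable with $\mu'<0$. Moreover, $\mu_n'(v)=\mathbb EW(\tau_0)$, and $\mu_n'\to\mu'$ locally uniformly on $(0,\infty)$.*

*Proof.* For a bounded interval $I$, Condition 2.2 and regular variation give
$$\mathbb P\Big(\min_{i/r\in I}\varepsilon_i>a_rz\Big)\to e^{-|I|z^\alpha}.$$
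Shortening $I$ slightly therefore changes this event only with small probability. Shortened disjoint intervals are asymptotically independent, because $\beta(k)\to0$. Hence the minima of $e$ over finitely many disjoint intervals converge jointly to the corresponding infima of $\kappa z$ over $\Pi$.

This proves the first claim when $vW$ is replaced by a step function. The general case follows by conditioning on $W$, since all minima are 1-Lipschitz in the path. Moments converge by the $L^{16}$-bound, and they are equi-Lipschitz in $v$.

The functions $\mu_n$ and $\mu$ are concave. By Lemma 7.1 and dominated convergence, they are differentiable, with derivative equal to the mean of $W$ at the minimizer. Pointwise convergence of differentiable concave functions implies locally uniform convergence of their derivatives, which are continuous [13, Section 25].

Finally, let $(t_0,z_0)$ be the lowest point of $\Pi$ over $(0,1]$. Then $\mathcal M_0(v)\le vW(t_0)+\kappa z_0$, with strict inequality with positive probability. Hence $\mu(v)<\kappa\,\mathbb Ez_0=\mu(0+)$, and concavity gives $\mu'(v)<0$. ∎

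### 7.2. Coupling and moments

**Lemma 7.3 (Sums of local variables).** *For fixed $d'$, let $\zeta_k$ be measurable with respect to $\mathcal F_{(k+d')h}\vee\sigma(\varepsilon_i:kr<i\le(k+d')r)$. For $1\le p\le2$ and $p'>p$,*
$$\Big\|\sum_k\{\zeta_k-\mathbb E(\zeta_k\mid\mathcal F_{kh})\}\Big\|_p\le C\Big(\sum_k\|\zeta_k\|_p^p\Big)^{1/p}+2\beta(r)^{1/p-1/p'}\sum_k\|\zeta_k\|_{p'} .$$

*Proof.* Put $\mathcal G_k=\mathcal F_{kh}\vee\sigma(\varepsilon_i:i\le(k-1)r)$. Along each residue class modulo $d'+1$, the variables $\zeta_k-\mathbb E(\zeta_k\mid\mathcal G_k)$ are martingale differences. Martingale differences $\eta_k$ satisfy $\mathbb E|\sum\eta_k|^p\le2\sum\mathbb E|\eta_k|^p$ by the von Bahr–Esseen inequality [15]. This gives the first term.

Berbee's lemma [3] provides a copy of $(\varepsilon_i)_{i>kr}$ that is independent of $\mathcal F\vee\sigma(\varepsilon_i:i\le(k-1)r)$ and differs from the original with probability at most $\beta(r)$. Let $\zeta_k^*$ be computed from this copy. Then $\mathbb E(\zeta_k^*\mid\mathcal G_k)=\mathbb E(\zeta_k\mid\mathcal F_{kh})$, and Hölder's inequality gives $\|\zeta_k-\zeta_k^*\|_p\le2\beta(r)^{1/p-1/p'}\|\zeta_k\|_{p'}$. ∎

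**Lemma 7.4 (Moment identities).** *Uniformly in $v$ and $k$:*

(a) $\mathbb E\,q(vW_k,e_k)=v^2+o(h)$;

(b) $\mathbb E[q(vW_k,e_k)W_k(d)]=o(1)$;

(c) $\mathbb E\,\dot q_{k,v}[\iota]=o(1)$;

(d) $\mathbb E\,\dot q_{k,v}[H_k]=2v\mu_n'(v)+o(1)$.

*Proof.* Drop the index $k$. It suffices to treat a fixed $\xi\in r^{-1}\mathbb Z$, and by stationarity we may take $\xi=0$. In (d), shifting the time origin adds a term containing the centred and independent factor $W(\xi)$, which does not affect the mean.

Fix $s$ with $w_s\ne0$. By Condition 3.1(b) and Berbee's lemma, we may make the noise on $(0,1]$ and on $(s,s+1]$ independent. This changes each expectation by $O(\beta(r)^{1/2})=o(h)$.

Let $W'=W(s+\cdot)-W(s)$, $H'=\int_0^\cdot W'dW'$ and $\tau'=\tau_s-s$. Write
$$\mathsf m_s-\mathsf m_0=A+vG,\qquad A=\{vW(1)-\mathsf m_0\}+\{\mathsf m_s-vW(s)\},\qquad G=W(s)-W(1).$$
The variable $G\sim\mathcal N(0,s-1)$ is independent of $(A,\tau_0,\tau',W|_{[0,1]},W'|_{[0,1]})$, and the law of this vector does not depend on $s$. Also, $\mathbb EA=-\mu_n(v)+\mu_n(v)=0$. With constants $c_i$ not depending on $s$, we get
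$$\mathbb E(A+vG)^2=c_1+(s-1)v^2,$$
$$\mathbb E[(A+vG)^2\{W(1)+G+W'(1)\}]=c_2,\qquad \mathbb E[(A+vG)(s+\tau'-\tau_0)]=c_3 .$$
Next, since $H(t)=\{W(t)^2-t\}/2$,
$$H(\tau_s)-H(\tau_0)=\{H(1)-H(\tau_0)+W(1)W'(\tau')+H'(\tau')\}+G\{W(1)+W'(\tau')\}+\tfrac12\{G^2-(s-1)\}.$$
Using $\mathbb EW'(\tau')=\mu_n'(v)$, we obtain
$$\mathbb E[(A+vG)\{H(\tau_s)-H(\tau_0)\}]=c_4+(s-1)v\mu_n'(v).$$
Multiply the four identities by $w_s$, sum over $s$ and use (2.1). ∎

### 7.3. Shifts of the gamma density

**Lemma 7.5.** *Let $f$ be as in Section 5. Then $\mathrm{KL}(f(\cdot-y)\,\|\,f)\le Cy^\alpha$ for $0\le y\le1$, and $d_H^2(f(\cdot-y),f)\le C|y|^\alpha$ for all $y$. For every probability vector $\gamma$,*
$$a^{-\alpha}\Big\{1-\int\prod_lf(y-az_l)^{\gamma_l}dy\Big\}\to\Psi_\gamma(z)\qquad(a\downarrow0),$$
*locally uniformly in $z$, with a continuous limit $\Psi_\gamma$.*

*Proof.* The divergence equals $y+(1-\alpha)\mathbb E\log(1+y/\varepsilon_1)$. This settles $\alpha=1$. For $\alpha<1$, use $f(x)\le Cx^{\alpha-1}$ and $\int_0^\infty\log(1+1/x)x^{\alpha-1}dx<\infty$.

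For $1<\alpha<2$, we have $\mathbb E\varepsilon_1^{-1}=1/(\alpha-1)$. The divergence then equals
$$(\alpha-1)\,\mathbb E\{y/\varepsilon_1-\log(1+y/\varepsilon_1)\}\le Cy^\alpha\int_0^\infty\{1/x-\log(1+1/x)\}x^{\alpha-1}dx,$$
and the integral is finite. The Hellinger bound follows from symmetry and $d_H^2\le\min(2,\mathrm{KL})$.

Put $f_a(y)=y^{\alpha-1}e^{-ay}\mathbf 1(y>0)$. The last expression in the lemma equals
$$\frac1{\Gamma(\alpha)}\int\Big\{\sum_l\gamma_lf_a(y-z_l)-\prod_lf_a(y-z_l)^{\gamma_l}\Big\}dy,$$
which is continuous in $z$. On bounded sets, $f_a=f_0\{1+O(a)\}$. For bounded $z$ and $y\ge y_0$ with $y_0$ large, the integrand is $O(y^{\alpha-1}e^{-ay}(y^{-2}+a^2))$. Its integral over that range is $O(y_0^{\alpha-2}+a^{2-\alpha})$. Since $\alpha<2$, the convergence is locally uniform. ∎

## References

1. Aït-Sahalia, Y., Fan, J., Laeven, R. J. A., Wang, C. D. and Yang, X. (2017). Estimation of the continuous and discontinuous leverage effects. *J. Amer. Statist. Assoc.* **112**.
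2. Barndorff-Nielsen, O. E., Hansen, P. R., Lunde, A. and Shephard, N. (2008). Designing realized kernels to measure the ex post variation of equity prices in the presence of noise. *Econometrica* **76**.
3. Berbee, H. C. P. (1979). *Random Walks with Stationary Increments and Renewal Theory*. Mathematisch Centrum, Amsterdam.
4. Bibinger, M. (2024). Inference on the intraday spot volatility from high-frequency order prices with irregular microstructure noise. *J. Appl. Probab.* **61**.
5. Bibinger, M., Grüber, A. and Jirak, M. (2026). Asset-specific limit order microstructure noise: Parameter estimation and empirical evidence. arXiv:2608.05838.
6. Bibinger, M., Hautsch, N. and Ristig, A. (2024). Jump detection in high-frequency order prices. arXiv:2403.00819.
7. Bibinger, M., Jirak, M. and Reiß, M. (2016). Volatility estimation under one-sided errors with applications to limit order books. *Ann. Appl. Probab.* **26**.
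8. Bücher, A. and Staud, T. (2023). Limit theorems for non-degenerate U-statistics of block maxima for time series. arXiv:2308.13761.
9. Cook, J. R. and Stefanski, L. A. (1994). Simulation-extrapolation estimation in parametric measurement error models. *J. Amer. Statist. Assoc.* **89**.
10. Gloter, A. and Jacod, J. (2001). Diffusions with measurement errors. I. Local asymptotic normality. *ESAIM Probab. Stat.* **5**.
11. Kinnebrock, S. and Podolskij, M. (2008). A note on the central limit theorem for bipower variation of general functions. *Stochastic Process. Appl.* **118**.
12. Le Cam, L. and Yang, G. L. (2000). *Asymptotics in Statistics: Some Basic Concepts*, 2nd ed. Springer.
13. Rockafellar, R. T. (1970). *Convex Analysis*. Princeton University Press.
14. van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.
15. von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* **36**.
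16. Wang, C. D. and Mykland, P. A. (2014). The estimation of leverage effect with high-frequency data. *J. Amer. Statist. Assoc.* **109**.
17. Zhang, L., Mykland, P. A. and Aït-Sahalia, Y. (2005). A tale of two time scales: Determining integrated volatility with noisy high-frequency data. *J. Amer. Statist. Assoc.* **100**.
18. Zhou, B. (1996). High-frequency data and volatility in foreign-exchange rates. *J. Bus. Econom. Statist.* **14**.
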